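\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\HN}{{\mathcal H}_N}
\newcommand{\uC}{\underline{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\title[The two quantizations of the pillow case agree]{The Weyl and
quantum group quantizations of the pillow case agree because they agree
on two curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gelca and Uribe that the Weyl
quantization and the quantum group quantization of the moduli space of
flat $SU(2)$-connections on the torus are unitarily equivalent. The skein
relation of the Jones polynomial, applied at a single crossing, and the
Euclidean algorithm reduce the comparison to the longitude and the
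meridian. The only analysis needed is one Gaussian integral.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A classical system can usually be quantized in several ways, and there is
no general reason for the results to coincide. The moduli space of flat
$SU(2)$-connections on the torus, known as the pillow case, is a phase
space on which two constructions of very different origin can be compared
exactly.

One of them comes from knot theory. It was proposed by Witten \cite{Wi}
and made rigorous by Reshetikhin and Turaev \cite{RT} by means of the
quantum group of $SL(2,{\mathbb C})$. Its states are colored links in a
solid torus, and its observables are colored curves on the boundary. The
other comes from analysis. The pillow case is a quotient of the plane, and
Weyl's quantization of the plane descends to it, producing operators on
odd theta functions. Our aim is to give a simple proof of the following
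result.

\medskip
\noindent{\bf Theorem} (Gelca and Uribe \cite{GU}){\bf .} {\em At every
level, the map that sends the colored cores of the solid torus to the
normalized odd theta series is unitary, and it carries the quantum group
quantization of each observable to its Weyl quantization.}
\medskip

The difficult part is to understand the operator of a curve of arbitrary
slope. In \cite{GU} its matrix is quoted from earlier work of Gelca, based
on topological quantum field theory with corners, and is then compared
with a Toeplitz matrix computed by Poisson summation. A second proof by
the same authors \cite[Theorem 5.8]{GU2} rests on the structure of the
Reshetikhin--Turaev skein algebra of the torus, the counterpart of the
algebra described by the product-to-sum formula of Frohman and Gelca
\cite{FG}. Charles and March\'e \cite[Section 2.3]{CM}, who work with the
Kauffman bracket, identify the curve operators by matching the quantum
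representation of $SL(2,\Z)$ with the transformation law of theta
functions.

We use none of these tools. Let $C(v)$ be the operator of the curve of
class $v\in\Z^2$. For two curves that cross once, the skein relation of
the Jones polynomial reads
\begin{equation}\label{key}
t\,C(u)C(v)-t^{-1}C(v)C(u)=(t^2-t^{-2})\,C(u+v),\qquad \det(u,v)=1.
\end{equation}
The Weyl operators satisfy the same identity. So if the two quantizations
agree on $u$ and $v$, they agree on $u+v$, and the Euclidean algorithm
leaves only the longitude and the meridian to be checked. We never
resolve more than one crossing, and no other matrix is computed on the
topological side. The general matrix and the product-to-sum formula come
out as consequences.

The ingredients are not new. Relation \eqref{key}, and the generation of
all curves by successive pairs that cross once, were used by Bullock and
Przytycki \cite[Section 2]{BP} to present the Kauffman bracket skein
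algebra of the torus. The Gaussian integral in Lemma \ref{weyl} is a
standard computation, see \cite{An} and \cite{GU3}, and we include it in
full. Our contribution is the observation that these two elementary facts
are enough for the theorem.

Section 2 fixes the notation for the observables. Sections 3 and 4 recall
the two quantizations as they are defined in \cite{GU}, and list the
standard rules for link invariants that we take for granted. The whole
proof is in Section 5. We end with a remark on the Kauffman bracket.

\section{The phase space and its observables}

A flat $SU(2)$-connection on $\T^2=\R^2/\Z^2$ is determined up to gauge by
two commuting holonomies, with eigenvalues $e^{\pm 2\pi ix}$ and
$e^{\pm 2\pi iy}$. The moduli space is therefore the quotient of the plane
of $z=x+iy$ by the translations in $\Z+i\Z$ and by $z\mapsto -z$. The
observables are the smooth, even, doubly periodic functions on the plane.

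For $v=(p,q)\in\Z^2$ put
\[
e_v=e^{2\pi i(px+qy)},\qquad c_v=e_v+e_{-v}=2\cos 2\pi(px+qy).
\]
Every observable has a Fourier expansion
\begin{equation}\label{fourier}
f=\frac12\sum_{v\in\Z^2}\hat f(v)\,c_v,\qquad \sum_{v\in\Z^2}|\hat f(v)|<\infty .
\end{equation}
Each of the two quantizations is specified on the functions $c_v$ and is
extended to $f$ term by term. Convergence will be checked in the proof of
Theorem \ref{main}.

We call $v$ primitive if $p$ and $q$ are coprime. In that case $\gamma_v$
denotes the oriented simple closed curve of class $v$, and $c_v$ is the
trace of the holonomy around it. Throughout, $r\geq 3$ is a fixed integer,
\[
N=2r,\qquad t=e^{\pi i/N},
\]
and Planck's constant is $1/N$. Note that $t^2\neq t^{-2}$.

\section{The quantum group quantization}

\subsection{Invariants of colored links}
Let $V^1,\ldots,V^{r-1}$ be the standard irreducible representations of
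the quantum group of $SL(2,{\mathbb C})$ at $t$, indexed by dimension. As
usual, the symbol $V^n$ is extended to all integers $n$ by
\[
V^{-n}=-V^n,\qquad V^{n+2r}=V^n,
\]
so that $V^0=V^r=0$. Let $J$ be the Reshetikhin--Turaev invariant of framed
colored links in $S^3$, extended multilinearly in the colors. It does not
depend on the orientations of the components, and a component colored by
$V^1$ may be erased. We need three basic rules, for which we refer to
\cite{RT} and \cite[Sections 2--4]{KM}. In each of them the rest of the link
and its colors are arbitrary.

\begin{itemize}
\item[(J1)] {\em Skein relation.} Suppose that $L_+$, $L_-$, $L_0$ differ
only in a ball, where two oriented, blackboard framed strands colored by
$V^2$ form respectively a positive crossing, a negative crossing, and the
oriented smoothing. Then
\[
t\,J(L_+)-t^{-1}J(L_-)=(t^2-t^{-2})\,J(L_0).
\]
\item[(J2)] {\em Fusion.} Two parallel copies of a framed knot, colored by
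$V^2$ and $V^n$, may be replaced by one copy colored by $V^{n-1}+V^{n+1}$.
\item[(J3)] {\em Encircling.} Adding a small $0$-framed meridian colored by
$V^2$ to a component colored by $V^k$ multiplies $J$ by $t^{2k}+t^{-2k}$.
\end{itemize}

Rule (J1) is the quadratic equation of the braiding on $V^2\otimes V^2$,
and (J3) is the value of the Hopf link divided by that of the unknot. For
$1\leq n\leq r-1$, rule (J2) is the Clebsch--Gordan formula, with the
summand of quantum dimension zero discarded. It extends to all $n$ because
both sides are odd and $2r$-periodic in $n$.

\subsection{The Hilbert space and the operators}
Glue two solid tori to form $S^3$. The invariant $J$ then pairs linear
combinations of framed colored links in the first with those in the
second. The space $V(\T^2)$ is the span of the links in the first solid
torus, modulo the kernel of this pairing. In particular (J1)--(J3) hold as
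linear relations in $V(\T^2)$. Let $\alpha$ be the core of the solid torus,
with the product framing. The colored cores
$V^1(\alpha),\ldots,V^{r-1}(\alpha)$ form a basis of $V(\T^2)$, and the inner
product is defined by declaring this basis orthonormal.

Identify $\T^2$ with the boundary of the solid torus so that
$\gamma_{(1,0)}$ is the longitude, $\gamma_{(0,1)}$ is the meridian, and the
pair $(1,0),(0,1)$ turns counterclockwise when seen from outside. This is
the orientation implicit in the formulas of \cite{GU}; the opposite one
would replace $q$ by $-q$.

For $v$ primitive, let $S_n(v)$ be the operator that adds to a link the
curve $\gamma_v$, placed near the boundary, framed by the torus and colored
by $V^n$. It is well defined on $V(\T^2)$, since the added curve can be pushed
into the second solid torus. This operator quantizes the trace of the
holonomy in the $n$-dimensional representation, and accordingly the
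quantization of $c_{nv}$ is
\begin{equation}\label{defC}
C(nv)=S_{n+1}(v)-S_{n-1}(v),\qquad n\geq 0 .
\end{equation}
Thus $C(0)=2\,\mathrm{Id}$, $C(v)=S_2(v)$, and $C(-w)=C(w)$ for all $w\in\Z^2$.

\section{The Weyl quantization}

\subsection{The Hilbert space}
Consider the functions on the plane that satisfy
\begin{equation}\label{quasi}
g(z+1)=g(z),\qquad g(z+i)=e^{\pi N(1-2iz)}g(z),
\end{equation}
with the inner product
\[
\langle g,h\rangle=\int_0^1\!\!\int_0^1 g\,\overline{h}\,e^{-2\pi Ny^2}dx\,dy .
\]
The entire ones form the space $\Theta_N$ of theta functions. The Hilbert
space of the quantization is the subspace $\HN\subset\Theta_N$ of odd
functions.

An entire function of period $1$ can be written as
$\sum_k a_ke^{-\pi k^2/N+2\pi ikz}$, and the second condition in
\eqref{quasi} then says that $a_{k+N}=a_k$. Hence the series
\[
\vartheta_j(z)=(2N)^{1/4}\sum_{k\equiv j \bmod N}e^{-\pi k^2/N+2\pi ikz},
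\qquad j\in\Z/N\Z,
\]
form a basis of $\Theta_N$. Since $\vartheta_j(-z)=\vartheta_{-j}(z)$, the
functions
\[
\zeta_j=\frac{1}{\sqrt2}\,(\vartheta_j-\vartheta_{-j})
\]
with $1\leq j\leq r-1$ form a basis of $\HN$. They are exactly the $\zeta_j$
of \cite{GU}. Like $V^j(\alpha)$, the vector $\zeta_j$ is defined for all
$j\in\Z$, and is odd and $2r$-periodic in $j$.

\subsection{The operators}
Let $\Pi_N$ be the orthogonal projection onto $\HN$, and let
$\Delta=\frac{1}{2\pi}(\partial_x^2+\partial_y^2)$. In the holomorphic
picture, the Weyl quantization of $f$ is the Toeplitz operator
\[
g\mapsto \Pi_N\big((e^{-\Delta/4N}f)\,g\big).
\]
For $f=c_v$, $v=(p,q)$, this is the operator
\[
\uC(v)g=e^{\pi(p^2+q^2)/2N}\,\Pi_N(c_vg).
\]
The backward heat operator $e^{-\Delta/4N}$ is not defined on all smooth
functions, which is why in general it is applied term by term in
\eqref{fourier}. If $f=e^{\Delta/4N}h$ with $h$ smooth, the result is
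$g\mapsto\Pi_N(hg)$, as it should be, because the Fourier series of $h$
converges uniformly.

\section{The two quantizations compared}

We prove one lemma for each quantization.

\begin{lemma}\label{weyl}
The basis $\zeta_1,\ldots,\zeta_{r-1}$ is orthonormal. For all $p,q,j\in\Z$
and $u,v\in\Z^2$ we have $\|\uC(v)\|\leq 2$ and
\begin{align}
\uC(p,q)\zeta_j&=t^{-pq}\big(t^{2qj}\zeta_{j-p}+t^{-2qj}\zeta_{j+p}\big),
\label{matrix}\\
\uC(u)\uC(v)&=t^{\det(u,v)}\uC(u+v)+t^{-\det(u,v)}\uC(u-v).\label{product}
\end{align}
\end{lemma}

\begin{proof}
With $G(y)=(2N)^{1/4}e^{-\pi Ny^2}$ we have
\[
\vartheta_j(z)\,e^{-\pi Ny^2}=\sum_{k\equiv j \bmod N}e^{2\pi ikx}\,
G\big(y+\tfrac kN\big).
\]
Let $v=(p,q)$. Integration in $x$ shows that
$\langle e_v\vartheta_j,\vartheta_l\rangle=0$ unless $l\equiv j+p \bmod N$.
In that case the sum over $k$ unfolds the integral in $y$ from $[0,1]$ to
$\R$, and the substitution $s=y+(2j+p)/2N$ gives
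\begin{align*}
\langle e_v\vartheta_j,\vartheta_{j+p}\rangle
&=\int_\R e^{2\pi iqy}\,G\big(y+\tfrac jN\big)\,G\big(y+\tfrac{j+p}N\big)\,dy\\
&=t^{-pq-2qj}\,e^{-\pi p^2/2N}\sqrt{2N}\int_\R e^{2\pi iqs-2\pi Ns^2}ds\\
&=t^{-pq-2qj}\,e^{-\pi(p^2+q^2)/2N}.
\end{align*}
For $v=0$ this says that the $\vartheta_j$ are orthonormal, and hence so are
$\zeta_1,\ldots,\zeta_{r-1}$. For general $v$ it says that the projection of
$e^{\pi(p^2+q^2)/2N}e_vg$ onto $\Theta_N$ is $W(v)g$, where $W(v)$ is the
unitary operator
\[
W(p,q)\vartheta_j=t^{-pq-2qj}\vartheta_{j+p}.
\]
The operator $W(v)+W(-v)$ sends $\zeta_j$ to the right side of \eqref{matrix}.
So it preserves $\HN$, and its restriction to $\HN$ is $\uC(v)$. This proves
\eqref{matrix} and the bound on the norm. Finally, comparing exponents gives
$W(u)W(v)=t^{\det(u,v)}W(u+v)$, and \eqref{product} follows.
\end{proof}

\begin{lemma}\label{curves}
The quantum group operators have the following properties.
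\begin{itemize}
\item[(a)] $C(1,0)V^j(\alpha)=V^{j-1}(\alpha)+V^{j+1}(\alpha)$ and
$C(0,1)V^j(\alpha)=(t^{2j}+t^{-2j})V^j(\alpha)$.
\item[(b)] $t\,C(u)C(v)-t^{-1}C(v)C(u)=(t^2-t^{-2})\,C(u+v)$ if $\det(u,v)=1$.
\item[(c)] $C(v)C(nv)=C((n+1)v)+C((n-1)v)$ if $v$ is primitive and $n\geq 1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The longitude is a parallel copy of $\alpha$ and the meridian encircles
$\alpha$, so these are (J2) and (J3).

(b) The curves $\gamma_u$ and $\gamma_v$ meet in one point. In $C(u)C(v)$ the
curve $\gamma_u$ lies over $\gamma_v$ when seen from outside, and the crossing
is positive because $\det(u,v)=1$. Switching the crossing gives $C(v)C(u)$.
Its oriented smoothing is a simple closed curve of class $u+v$, framed by
the torus, and so gives $C(u+v)$. Now apply (J1).

(c) By (J2), $C(v)S_m(v)=S_{m+1}(v)+S_{m-1}(v)$ for all $m$. Subtract the case
$m=n-1$ from the case $m=n+1$ and use \eqref{defC}.
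\end{proof}

\begin{theorem}\label{main}
The linear map $V(\T^2)\to\HN$ defined by $V^j(\alpha)\mapsto\zeta_j$,
$1\leq j\leq r-1$, is unitary. For every observable $f$, it transforms the
quantum group quantization of $f$ into the Weyl quantization of $f$.
\end{theorem}

\begin{proof}
Both bases are orthonormal, so the map is unitary, and we use it to identify
the two spaces. Then $V^j(\alpha)=\zeta_j$ for all $j\in\Z$, both sides being
odd and $2r$-periodic. Let
\[
E=\{v\in\Z^2 \mid C(v)=\uC(v)\}.
\]
This set contains $0$, and by \eqref{matrix} and Lemma \ref{curves}(a) it
contains $(\pm1,0)$ and $(0,\pm1)$. By \eqref{product}, the operators $\uC$
also satisfy (b) and (c) of Lemma \ref{curves}. Since $t^2\neq t^{-2}$,
relation (b) shows that
\begin{equation}\label{step}
\text{if $u,v\in E$ form a basis of $\Z^2$, then $u+v\in E$.}
\end{equation}
(When $\det(u,v)=-1$, exchange $u$ and $v$.)

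Let $w$ be primitive. Write $w=au+bv$ with integers $a,b\geq0$, where $u,v\in E$
form a basis of $\Z^2$. This is possible with $u=(\pm1,0)$ and $v=(0,\pm1)$.
Among all such expressions choose one with $a+b$ least, say with $a\geq b$.
By \eqref{step},
\[
w=(a-b)u+b(u+v)
\]
is another one, so minimality forces $b=0$. As $w$ is primitive, $w=u\in E$.
Relation (c) and induction on $n$ now give $nw\in E$ for all $n\geq 0$. Hence
$E=\Z^2$.

In particular $\|C(v)\|=\|\uC(v)\|\leq2$. So for $f$ as in \eqref{fourier},
the series $\frac12\sum\hat f(v)C(v)$ and $\frac12\sum\hat f(v)\uC(v)$
converge in norm and are equal. These are the two quantizations of $f$.
\end{proof}

The topological formulas from which earlier proofs start can now be read off
from Lemma \ref{weyl}. The first is \cite[Theorem 3.1]{GU}, and the second is
the product-to-sum formula.

\begin{proposition}
For all $p,q,j\in\Z$ and $u,v\in\Z^2$,
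\begin{align*}
C(p,q)V^j(\alpha)&=t^{-pq}\big(t^{2qj}V^{j-p}(\alpha)+t^{-2qj}V^{j+p}(\alpha)\big),\\
C(u)C(v)&=t^{\det(u,v)}C(u+v)+t^{-\det(u,v)}C(u-v).
\end{align*}
\end{proposition}

\section{Final remarks}

The same argument applies to the Kauffman bracket version of the theory
\cite{BHMV}, with bracket variable $t$ and with the $(n-1)$st Jones--Wenzl
idempotent in place of $V^n$. Rules (J1) and (J2) are unchanged, while the
factor in (J3) changes sign. Since $(p,q)\mapsto(-1)^q$ is a character of
$\Z^2$, the operators $(-1)^q\uC(p,q)$ still satisfy (b) and (c) of
Lemma \ref{curves}. The proof of Theorem \ref{main} therefore identifies them
with the curve operators of that theory. This recovers the sign found in
\cite[Section 7]{GU}, and traces it to the meridian alone.

That sign prevents the map matching the two bases in order from being an
equivalence, but it disappears when one basis is reversed. Indeed, let
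$R\zeta_j=\zeta_{r-j}$. This operator is unitary, and since $t^{2r}=-1$,
formula \eqref{matrix} gives
\[
R^{-1}\uC(p,q)R=(-1)^q\,\uC(p,q).
\]
So the Kauffman bracket quantization is also unitarily equivalent to the Weyl
quantization, by the map that sends its $j$th colored core to $\zeta_{r-j}$.

\end{document}
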